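\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{booktabs,tabularx,array,enumitem,float}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Td}{\mathbf T^d}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\Law}{\mathcal L}
\newcommand{\Prob}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
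\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\teta}{\widetilde\eta}

\title{A Short Proof of the Conditional Central Limit Theorem\\ for Mean-Field Systems with Stable Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Autran's conditional functional central limit theorem for mean-field systems on a torus with thinned stable common jumps of index $0<\alpha<1$. The hypotheses and all the conclusions are retained. One contraction on acceptance thresholds constructs the two systems and bounds the distance between their signals. One deterministic energy estimate shows that the sampling field is a bounded linear image of its noise, up to a vanishing error. The moment bound, the convergence, the Gaussian character of the limit and its uniqueness all follow from that estimate. The limit theorem extends to every L\'evy measure of finite variation.
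\end{abstract}

\section{Introduction}
A mean-field population can be moved by common jumps whose rate it controls. Autran \cite[Theorem~2]{Autran} studies this situation for stable jumps of index $0<\alpha<1$. The particles and their limit obtain their jumps by thinning the same Poisson measure, called the master. Given the master, the empirical fluctuations converge to a Gaussian field, and the two common signals differ by $O_{\Pp}(N^{-\frac1{2\alpha}})$. We reprove the whole of this statement, including the well-posedness that it presupposes (Theorem~\ref{thm:clt}).

Two observations shorten the proof. First, a threshold is bounded, so it responds only to the signal error truncated at one. This truncated error is integrable although the stable marks are not. The equation for the threshold is therefore a contraction in $L^1$ (Proposition~\ref{prop:contraction}). Second, common jumps are translations, and translations preserve Sobolev norms. An energy estimate thus applies directly to the linearized equation with all its jumps, and makes its solution a bounded linear function of its input (Corollary~\ref{cor:map}). The only limit theorem left to prove concerns the initial sample and a continuous martingale. Table~\ref{tab:steps} lists the steps that these two estimates replace.

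\begin{table}[H]
\centering
\caption{The two proofs of Theorem~\ref{thm:clt}.}
\label{tab:steps}
\small
\vspace{5pt}
\begin{tabularx}{\linewidth}{@{}l Y l@{}}
\toprule
Task & Argument in \cite[Appendix~A]{Autran} & Argument here\\
\midrule
Well-posedness & Jump cutoffs, Cauchy estimates, convergence of labels & Contraction\\
Signal error & Strip lemma and bootstrap with stopping times & Same contraction\\
Moment bound & Moving frame, independent copies, dyadic chaining & Energy estimate\\
Convergence of the field & Tightness of the field, identification of limit points & Same estimate\\
Uniqueness, Gaussianity & Backward equation, its regularity, smoothing of tests & Same estimate\\
Jump form of the limit & Two truncation arguments to change frames & Not needed\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Related work.} The model and the theorem are due to Autran \cite{Autran}, whose proof is the only earlier one we know. We keep from it the splitting through an auxiliary particle system, the computation of the compensator of the disagreement jumps, the use of the space $H^{2-s}$, and the final conditional coupling. We use none of its results. The $L^1$ method for thinned jumps goes back to Graham \cite{Graham}. Concave distances are used for stable common noise of index below one in \cite{LLM}, and a fixed point in a truncated distance is used for private stable noise in \cite{ElJeddaoui}. Treating the particle system and its limit as one pathwise equation is an idea of Tanaka \cite{Tanaka}, developed in \cite{CDFM}. Negative Sobolev spaces are the classical setting for mean-field fluctuations \cite{FM,KX}, and energy inequalities in such spaces appear in \cite{KX,GGK}. Our inequality rests on an elementary case of the commutator estimate of Kato and Ponce \cite{KP}, which we prove. Passing to the limit through a continuous solution map is standard in finite dimension \cite[Chapter~11]{EK}. Our contribution is the threshold contraction, the pathwise estimate across infinitely many jumps, and the reduction of the theorem to these two facts.

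\paragraph{Organization.} Section~\ref{sec:clt} describes the model, states the theorem and outlines the argument. Section~\ref{sec:conclusions} comments on its scope. Appendix~\ref{app:proof} contains the complete proof.

\subsection{Notation and Sobolev spaces}
Let $\Td\coloneqq\R^d/\Z^d$, and equip the set $\Prob(\Td)$ of probability measures with the Wasserstein distance $W_1$. For $k\in\Z^d$, put $e_k(x)\coloneqq e^{2\pi\ii k\cdot x}$ and $\lambda_k\coloneqq(1+|k|^2)^{\frac12}$. A real distribution $\xi$ has Fourier coefficients $\widehat\xi(k)\coloneqq\xi(e_{-k})$. The Hilbert space $H^\beta$ has inner product $(\cdot,\cdot)_\beta$. Its norm and the associated path norms are
\[
 \|\xi\|_\beta^2\coloneqq\sum_{k\in\Z^d}\lambda_k^{2\beta}|\widehat\xi(k)|^2,
 \qquad
 \|\xi\|_{t,\beta}\coloneqq\sup_{r\in[0,t]}\|\xi_r\|_\beta .
\]
For $\beta>\frac d2$, the series $\sum_k\lambda_k^{-2\beta}$ converges, $H^\beta$ is an algebra, and $\Prob(\Td)$ is bounded in $H^{-\beta}$. For $\beta>\frac d2+1$, the Cauchy--Schwarz inequality and duality give
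\begin{equation}\label{eq:embedding}
 \|\nabla\phi\|_\infty\le2\pi\sum_k\lambda_k|\widehat\phi(k)|\le C\|\phi\|_\beta
 \quad\text{and}\quad
 \|\mu-\mu'\|_{-\beta}\le CW_1(\mu,\mu').
\end{equation}
The translation $(\tau_z\xi)(\phi)\coloneqq\xi(\phi(\cdot+z))$ multiplies $\xi(e_k)$ by $e^{2\pi\ii k\cdot z}$. It is therefore an isometry of each $H^\beta$, and
\begin{equation}\label{eq:translation}
 \|\tau_z\xi-\xi\|_{\beta-1}\le2\pi(1\wedge|z|)\|\xi\|_\beta .
\end{equation}
Spaces $C([0,T];\cdot)$ carry the uniform topology. Spaces $D([0,T];\cdot)$ of c\`adl\`ag paths carry the $J_1$ topology unless we say otherwise. The bounded-Lipschitz distance $d_{\mathrm{BL}}$ between laws refers to any bounded compatible metric. Constants $C$ depend only on $T$, $s$ and the data of the model, and may change from line to line.

\section{The conditional limit theorem}\label{sec:clt}
\subsection{Thresholds and particle systems}
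Fix $T,\bar f>0$ and $\sigma\in\R^{d\times d_0}$, and put $a\coloneqq\sigma\sigma^\top$. The interaction acts through $m(\xi)\coloneqq(\xi(g_1),\ldots,\xi(g_q))$.

\begin{assumption}[Coefficients]\label{ass}
We have $s>\frac d2+3$. The drift $B:\Td\times\R^q\to\R^d$ has bounded derivatives of orders $0,\ldots,\lceil s\rceil+2$. The functions $g_1,\ldots,g_q,f$ lie in $C^{\lceil s\rceil+2}(\Td)$, and $f$ takes values in $[0,\bar f]$.
\end{assumption}

Let $0<\alpha<1$ and $\nu_\alpha(\dd z)\coloneqq c_{d,\alpha}|z|^{-d-\alpha}\dd z$ with $c_{d,\alpha}>0$. By scaling,
\begin{equation}\label{eq:kappa}
 \kappa(x)\coloneqq\int(x\wedge|z|)\,\nu_\alpha(\dd z)=\kappa(1)x^{1-\alpha}<\infty,\qquad x>0.
\end{equation}
The master $\cN^0$ is a Poisson measure with intensity $\dd t\,\nu_\alpha(\dd z)\dd u$ on $[0,\infty)\times(\R^d\setminus\{0\})\times[0,\bar f]$. The private inputs $(X_0^i,W^i)_{i\ge1}$ and $(\bar X_0,W)$ are i.i.d.\ and independent of $\cN^0$. Each consists of a point with law $\mu_0\in\Prob(\Td)$ and an independent Brownian motion in $\R^{d_0}$. We denote by $(\cG_t^0)$ the augmented filtration of the master and by $(\cF_t)$ that of all the inputs.

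A \emph{threshold} is an $(\cF_t)$-predictable process $\theta$ with values in $[0,\bar f]$. Its signal is
\[
 L_t[\theta]\coloneqq\int_{\{r\le t\}}z\,\ind_{\{u\le\theta_r\}}\,\cN^0(\dd r,\dd z,\dd u).
\]
This sum converges absolutely because $\kappa(1)<\infty$. The particle system and the reference system on $\Td$ are
\begin{alignat}{3}
 X_t^{i,N}&=X_0^i+\int_0^tB(X_r^{i,N},m(\mu_r^N))\dd r+\sigma W_t^i+L_t^N,
 &\quad \mu_t^N&=\frac1N\sum_{i=1}^N\delta_{X_t^{i,N}},
 &\quad L^N&=L[\mu^N_{\cdot-}(f)],\label{eq:particles}\\
 \bar X_t&=\bar X_0+\int_0^tB(\bar X_r,m(\mu_r))\dd r+\sigma W_t+L_t,
 &\quad \mu_t&=\Law(\bar X_t\mid\cG_t^0),
 &\quad L&=L[\mu_{\cdot-}(f)].\label{eq:reference}
\end{alignat}
Replacing $L^N$ by $L$ in \eqref{eq:particles} defines the auxiliary particles. Their empirical law is $\tmu^N$.

\subsection{The Gaussian limit}
For $\mu\in\Prob(\Td)$, the generator and its linearization are
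\[
 \cA_\mu\phi\coloneqq B(\cdot,m(\mu))\cdot\nabla\phi+\frac12\operatorname{tr}(aD^2\phi),
 \qquad
 \cB_\mu\phi\coloneqq\cA_\mu\phi+\sum_{j=1}^qg_j\,\mu\big(\partial_{m_j}B(\cdot,m(\mu))\cdot\nabla\phi\big).
\]

\begin{theorem}[Conditional fluctuations, after {\cite[Theorem~2]{Autran}}]\label{thm:clt}
Let Assumption~\ref{ass} hold and $0<\alpha<1$. Each of \eqref{eq:particles} and \eqref{eq:reference} has exactly one adapted c\`adl\`ag solution. Put $\eta^N\coloneqq\sqrt N(\mu^N-\mu)$. An extension of the probability space carries processes $\eta$ and $M$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The conditional laws $K_N$ and $K$ of $\eta^N$ and $\eta$ on $D([0,T];H^{-s})$ given $\cG_T^0$ satisfy $d_{\mathrm{BL}}(K_N,K)\to0$ in probability. Moreover, $\eta^N$ converges to $\eta$ stably relative to $\cG_T^0$.
\item Given $\cG_T^0$, the field $\eta$ is centered Gaussian, and $M$ is a continuous centered Gaussian martingale in $H^{-s}$, independent of $\eta_0$. For $\phi,\psi\in C^\infty(\Td)$,
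\begin{equation}\label{eq:covariance}
 \Ee[\eta_0(\phi)\eta_0(\psi)\mid\cG_T^0]=\mu_0(\phi\psi)-\mu_0(\phi)\mu_0(\psi),
 \qquad
 \langle M(\phi),M(\psi)\rangle_t=\int_0^t\mu_r(\nabla\phi^\top a\nabla\psi)\dd r .
\end{equation}
For $t\in[0,T]$, with an absolutely convergent jump term,
\begin{equation}\label{eq:limit}
\begin{aligned}
 \eta_t(\phi)={}&\eta_0(\phi)+M_t(\phi)+\int_0^t\eta_r(\cB_{\mu_r}\phi)\dd r\\
 &+\int_{\{r\le t\}}\ind_{\{u\le\mu_{r-}(f)\}}\,\eta_{r-}\big(\phi(\cdot+z)-\phi\big)\,\cN^0(\dd r,\dd z,\dd u).
\end{aligned}
\end{equation}
\item For almost every master, all c\`adl\`ag $H^{-s}$-valued solutions of \eqref{eq:limit} with this joint law of $(\eta_0,M)$ have the same law.
\item The error $D_N\coloneqq\sup_{t\le T}|L_t^N-L_t|+\sup_{t\le T}W_1(\mu_t^N,\tmu_t^N)$ satisfies
\begin{equation}\label{eq:tail}
 \Pp(D_N>x)\le\frac{C\kappa(x)}{x\sqrt N},\qquad x>0,\ N\ge1.
\end{equation}
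The right side is a constant times $N^{-\frac12}x^{-\alpha}$, so $D_N=O_{\Pp}(N^{-\frac1{2\alpha}})$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Stability of the marks serves only to evaluate $\kappa$ in the last sentence of (iv). Everything else holds, with the same proof, for any measure $\nu$ on $\R^d\setminus\{0\}$ such that $\int(1\wedge|z|)\,\nu(\dd z)<\infty$.
\end{remark*}

\paragraph{Proof idea.} The empirical threshold is the fixed point of a contraction. This contraction sends the reference threshold to $\tmu^N_{\cdot-}(f)$. The distance between the two thresholds is therefore controlled by the sampling error $\tmu^N(f)-\mu(f)$, which leads to \eqref{eq:tail}. Next, fix the master. By It\^o's formula, $\sqrt N(\tmu^N-\mu)$ solves \eqref{eq:limit} with $\eta_0+M$ replaced by an input $y^N$. The energy estimate writes this field as $Sy^N$ for a bounded linear map $S$. The inputs converge to a Gaussian process $y$, and $\eta=Sy$.

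\section{Conclusions}\label{sec:conclusions}
Both estimates see the common jumps only through their truncated size. For the thresholds, this is because $f$ is bounded. For the field, it is because translations are isometries. The conditional Gaussian limit is thus a consequence of finite variation, and the stable index only sets the rate of the signal error. We do not revisit the results of \cite{Autran} on rank and clock couplings.

\appendix
\setcounter{theorem}{0}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\section{Proof of the limit theorem}\label{app:proof}
\subsection{The threshold contraction}
We first solve both systems with a given signal. Put $\mathsf W\coloneqq C([0,T];\Td)$.

\begin{lemma}[Prescribed signal]\label{lem:prescribed}
For $\pi\in\Prob(\mathsf W)$ and $\ell\in D([0,T];\R^d)$, there is a unique measurable family of paths $(x(w))_{w\in\mathsf W}$ such that
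\[
 x_t(w)=w_t+\ell_t+\int_0^tB\big(x_r(w),m(\mu_r^{\pi,\ell})\big)\dd r,
 \qquad \mu_t^{\pi,\ell}\coloneqq\pi\circ x_t^{-1}.
\]
The flow $\mu^{\pi,\ell}$ is c\`adl\`ag for $W_1$. Uniformly in $\pi$,
\begin{equation}\label{eq:lipschitz}
 \sup_{r\le t}W_1(\mu_r^{\pi,\ell},\mu_r^{\pi,\ell'})\le C\sup_{r\le t}|\ell_r-\ell_r'|.
\end{equation}
\end{lemma}
\begin{proof}
Take as unknown the drift integral $p_t(w)$, a bounded measurable $\R^d$-valued function. Replacing $(\ell,p)$ by $(\ell',p')$ changes the integrand at time $r$ by at most $C(|\ell_r-\ell_r'|+\sup_w|p_r(w)-p_r'(w)|)$. Picard iteration gives existence and uniqueness. Gronwall's inequality bounds $\sup_{r\le t}\sup_w|p_r(w)-p_r'(w)|$ by the right side of \eqref{eq:lipschitz}. Coupling the two flows through $w$ proves \eqref{eq:lipschitz}. Each $x(w)$ is c\`adl\`ag, and so is the flow by dominated convergence.
\end{proof}

Let $w^i\coloneqq X_0^i+\sigma W^i$. We write $\mu^{N,\ell}$ for this flow when $\pi=\frac1N\sum_{i=1}^N\delta_{w^i}$, and $\mu^\ell$ when $\pi=\Law(w^1)$. These flows solve the particle system and the McKean--Vlasov equation with signal $\ell$. There are no other solutions, since a solution extends to every $w$ by solving the differential equation with its own flow of measures. By the Picard iteration, their values at time $t$ are measurable functions of the signal and the inputs on $[0,t]$.

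\begin{proposition}[Well-posedness and signal error]\label{prop:contraction}
The systems \eqref{eq:particles} and \eqref{eq:reference} have unique adapted solutions. They satisfy $\mu^N=\mu^{N,L^N}$, $\mu=\mu^L$ and $\tmu^N=\mu^{N,L}$. For $x>0$,
\begin{equation}\label{eq:reduction}
 \Pp(D_N>x)\le\frac{C\kappa(x)}{x}\int_0^T\Ee\big[|\tmu_t^N(f)-\mu_t(f)|\big]\dd t .
\end{equation}
\end{proposition}
\begin{proof}
Let $\theta,\theta'$ be thresholds. The atoms accepted by exactly one of them have $u$ in an interval of length $|\theta_r-\theta_r'|$. The sum of their sizes $|z|$ up to time $t$ bounds $\sup_{r\le t}|L_r[\theta]-L_r[\theta']|$. Since $b\mapsto x\wedge b$ is subadditive on $[0,\infty)$, the compensation formula gives
\begin{equation}\label{eq:thinning}
\begin{aligned}
 \Ee\Big[x\wedge\sup_{r\le t}|L_r[\theta]-L_r[\theta']|\Big]
 &\le\Ee\int_{\{r\le t\}}(x\wedge|z|)\,\big|\ind_{\{u\le\theta_r\}}-\ind_{\{u\le\theta_r'\}}\big|\,\cN^0(\dd r,\dd z,\dd u)\\
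 &=\kappa(x)\int_0^t\Ee\big[|\theta_r-\theta_r'|\big]\dd r .
\end{aligned}
\end{equation}
In particular, thresholds that agree $\Pp\otimes\dd t$-almost everywhere have the same signal, and we identify them. Define
\[
 \Theta^N(\theta)_t\coloneqq\mu_{t-}^{N,L[\theta]}(f),
 \qquad
 \Theta(\theta)_t\coloneqq\mu_{t-}^{L[\theta]}(f).
\]
These processes are adapted and left-continuous, hence thresholds. We let $\Theta^N$ act on all thresholds and $\Theta$ on the $(\cG_t^0)$-predictable ones.

A solution of \eqref{eq:particles} amounts to a fixed point of $\Theta^N$. In \eqref{eq:reference}, conditioning on $\cG_t^0$ freezes $(\mu,L)$ on $[0,t]$ and preserves the law of the private input. The condition $\mu_t=\Law(\bar X_t\mid\cG_t^0)$ for all $t$ therefore means $\mu=\mu^L$. So a solution of \eqref{eq:reference} amounts to a fixed point of $\Theta$.

We use the bound $0\le f\le\bar f$ and \eqref{eq:lipschitz}, then \eqref{eq:thinning} with $x=1$. For a constant $c>0$ independent of $N$,
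\[
 \Ee\big[|\Theta^N(\theta)_t-\Theta^N(\theta')_t|\big]
 \le C\,\Ee\Big[1\wedge\sup_{r\le t}|L_r[\theta]-L_r[\theta']|\Big]
 \le c\int_0^t\Ee\big[|\theta_r-\theta_r'|\big]\dd r,
\]
and the same holds for $\Theta$. Both maps are thus $\frac12$-Lipschitz for the norm $\|\theta\|_*\coloneqq\int_0^Te^{-2ct}\,\Ee[|\theta_t|]\dd t$. Their domains are complete for this norm. They have unique fixed points $\theta^N$ and $\bar\theta$, and
\[
 \|\theta^N-\bar\theta\|_*\le\tfrac12\|\theta^N-\bar\theta\|_*+\|\Theta^N(\bar\theta)-\bar\theta\|_* .
\]
Here $\Theta^N(\bar\theta)_t-\bar\theta_t=\tmu_{t-}^N(f)-\mu_{t-}(f)$. Hence $\|\theta^N-\bar\theta\|_*$ is at most twice the integral in \eqref{eq:reduction}. Finally, $D_N\le C\sup_{t\le T}|L_t^N-L_t|$ by \eqref{eq:lipschitz}, and $\Pp(D_N>x)\le x^{-1}\Ee[x\wedge D_N]$. A second use of \eqref{eq:thinning} proves \eqref{eq:reduction}.
\end{proof}

\subsection{A pathwise estimate for the linear equation}
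\begin{lemma}[Energy inequality]\label{lem:energy}
Let $\beta\in\{s,s+2\}$. For all $\mu\in\Prob(\Td)$ and $\xi\in H^{2-\beta}$, the adjoint of $\cB_\mu$ satisfies
\[
 \|\cB_\mu^*\xi\|_{-\beta}\le C\|\xi\|_{2-\beta}
 \quad\text{and}\quad
 (\xi,\cB_\mu^*\xi)_{-\beta}\le C\|\xi\|_{-\beta}^2 .
\]
\end{lemma}
\begin{proof}
By Assumption~\ref{ass}, the functions $b\coloneqq B(\cdot,m(\mu))$ and $g_j$ are bounded in $H^{s+2}$, uniformly in $\mu$. By \eqref{eq:embedding}, $\cB_\mu-\cA_\mu$ is bounded on $H^\beta$. Since $H^{\beta-2}$ is an algebra, $\cB_\mu$ is bounded from $H^\beta$ to $H^{\beta-2}$. This is the first inequality. It allows us to assume in the second that $\xi$ is a trigonometric polynomial.

Let $\Lambda$ be the Fourier multiplier $\lambda_k$, and put $\phi\coloneqq\Lambda^{-2\beta}\xi$. Then $\|\phi\|_\beta=\|\xi\|_{-\beta}$ and
\[
 (\xi,\cB_\mu^*\xi)_{-\beta}=\xi(\cB_\mu\phi)=(\phi,\cB_\mu\phi)_\beta .
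\]
The operator $\cB_\mu-\cA_\mu$ contributes at most $C\|\phi\|_\beta^2$. The second-order term is the nonpositive multiplier $-2\pi^2k^\top ak$. For the transport term, put $\chi\coloneqq\Lambda^\beta\phi$ and $R\coloneqq\Lambda^\beta(b\cdot\nabla\phi)-b\cdot\nabla\chi$. Integration by parts gives
\[
 (\phi,b\cdot\nabla\phi)_\beta=-\frac12\int_{\Td}(\operatorname{div}b)\,\chi^2\dd x+\int_{\Td}\chi R\dd x
 \le C\|\phi\|_\beta^2+\|\phi\|_\beta\|R\|_0 .
\]
Since $|\lambda_k-\lambda_l|\le\lambda_{k-l}$, the mean value theorem yields $|\lambda_k^\beta-\lambda_l^\beta|\le C\lambda_{k-l}(\lambda_{k-l}^{\beta-1}+\lambda_l^{\beta-1})$. Therefore
\[
 |\widehat R(k)|\le2\pi\sum_l|\lambda_k^\beta-\lambda_l^\beta|\,|\widehat b(k-l)|\,|l|\,|\widehat\phi(l)|
 \le C\sum_l\big(\lambda_{k-l}^\beta\lambda_l+\lambda_{k-l}\lambda_l^\beta\big)|\widehat b(k-l)|\,|\widehat\phi(l)| .
\]
By \eqref{eq:embedding}, each of the two terms is the convolution of a square-summable sequence with a summable one. Young's inequality gives $\|R\|_0\le C\|b\|_\beta\|\phi\|_\beta$.
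\end{proof}

In the rest of this subsection and in the next, fix a deterministic signal $\ell_t=\sum_{0<r\le t}\Delta\ell_r$ with absolutely summable jumps. Put
\[
 \mu\coloneqq\mu^\ell,\qquad v(\ell)\coloneqq\sum_{0<r\le T}1\wedge|\Delta\ell_r| .
\]
Constants $C$ do not depend on $\ell$. A path $\xi\in D([0,T];H^{-s})$ is a \emph{solution with input} $y\in C([0,T];H^{-s})$ if
\begin{equation}\label{eq:linear}
 \xi_t=y_t+\int_0^t\cB_{\mu_r}^*\xi_r\dd r+\sum_{0<r\le t}(\tau_{\Delta\ell_r}\xi_{r-}-\xi_{r-}),\qquad t\in[0,T].
\end{equation}
By Lemma~\ref{lem:energy} and \eqref{eq:translation}, the integral and the sum converge absolutely in $H^{-s-2}$, with norms at most $C(1+v(\ell))\|\xi\|_{T,-s}$. By right continuity, it suffices to check \eqref{eq:linear} on the functions $e_k$ at countably many times. For $\ell=L$ and $y=\eta_0+M$, equation \eqref{eq:linear} is \eqref{eq:limit}.

\begin{lemma}[Pathwise stability]\label{lem:stability}
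Let $\beta\in\{s,s+2\}$, and let $\xi\in D([0,T];H^{2-\beta})$ be a solution with input $y\in C([0,T];H^{2-\beta})$. Then
\[
 \|\xi\|_{t,-\beta}\le C(1+v(\ell))\,\|y\|_{t,2-\beta},\qquad t\in[0,T].
\]
\end{lemma}
\begin{proof}
Put $\zeta\coloneqq\xi-y$, $h_t\coloneqq\|\zeta\|_{t,-\beta}$ and $Y_t\coloneqq\|y\|_{t,2-\beta}$. In $H^{-\beta}$, the path $\zeta$ starts from zero and is the sum of an absolutely continuous path and absolutely summable jumps. The chain rule gives
\[
 \|\zeta_t\|_{-\beta}^2=2\int_0^t\big(\zeta_r,\cB_{\mu_r}^*\zeta_r+\cB_{\mu_r}^*y_r\big)_{-\beta}\dd r
 +\sum_{0<r\le t}\big(\|\zeta_r\|_{-\beta}^2-\|\zeta_{r-}\|_{-\beta}^2\big).
\]
By Lemma~\ref{lem:energy}, the integrand is at most $Ch_t(h_r+Y_t)$. At a jump of size $z=\Delta\ell_r$,
\[
 \zeta_r=\tau_z\zeta_{r-}+(\tau_zy_r-y_r).
\]
The isometry property and \eqref{eq:translation} give $\|\zeta_r\|_{-\beta}-\|\zeta_{r-}\|_{-\beta}\le C(1\wedge|z|)Y_t$. The sum is thus at most $Cv(\ell)h_tY_t$. These bounds are nondecreasing in $t$, so
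\[
 h_t^2\le Ch_t\Big(\int_0^th_r\dd r+(1+v(\ell))Y_t\Big).
\]
Divide by $h_t$ when it is positive, apply Gronwall's inequality, and use $\|\xi\|_{t,-\beta}\le h_t+Y_t$.
\end{proof}

\begin{corollary}[Solution map]\label{cor:map}
Let $\cY_0$ be the space of inputs in $C([0,T];H^{2-s})$ that admit a solution in $D([0,T];H^{2-s})$, and let $\cY$ be its closure. Each $y\in\cY$ admits exactly one solution $Sy$ in $D([0,T];H^{-s})$. The map $S$ is linear, and
\begin{equation}\label{eq:S}
 \|Sy\|_{t,-s}\le C(1+v(\ell))\,\|y\|_{t,2-s},\qquad t\in[0,T].
\end{equation}
\end{corollary}
\begin{proof}
The difference of two solutions has input zero, and vanishes by Lemma~\ref{lem:stability} with $\beta=s+2$. So $S$ is well defined and linear on $\cY_0$. The case $\beta=s$ gives \eqref{eq:S} there. Since $D([0,T];H^{-s})$ is complete for the uniform norm, $S$ extends to $\cY$. Equation \eqref{eq:linear} is preserved under uniform limits in $H^{-s}$.
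\end{proof}

\subsection{Sampling with a fixed signal}
We keep $\ell$ fixed. In this subsection, $\tmu^N$ stands for $\mu^{N,\ell}$, its particles are $\widetilde X^{i,N}$, and $\teta^N\coloneqq\sqrt N(\tmu^N-\mu)$. By \eqref{eq:embedding}, $\teta^N\in D([0,T];H^{2-s})$.

\begin{proposition}[Sampling limit]\label{prop:sampling}
The field $\teta^N$ solves \eqref{eq:linear} with an input $y^N\in\cY_0$, and
\begin{equation}\label{eq:moment}
 \Ee\big[\|\teta^N\|_{T,-s}\big]\le Ce^{Cv(\ell)}.
\end{equation}
The pair $(y^N,\teta^N)$ converges in law to $(y,Sy)$ in $C([0,T];H^{2-s})\times D([0,T];H^{-s})$. Here $y$ is a centered Gaussian process with paths in $\cY$. The process $M\coloneqq y-y_0$ has independent increments and is independent of $y_0$. The covariance of $y_0$ and the bracket of $M$ are those in \eqref{eq:covariance}.
\end{proposition}
\begin{proof}
\emph{The noise.} For smooth $\phi$, set
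\[
 M_t^N(\phi)\coloneqq\frac1{\sqrt N}\sum_{i=1}^N\int_0^t\nabla\phi(\widetilde X_r^{i,N})^\top\sigma\dd W_r^i,
 \qquad \gamma_t^N\coloneqq\teta_0^N+M_t^N .
\]
Independence of the initial points and Doob's inequality give $\Ee[\sup_{t\le T}|\gamma_t^N(e_k)|^2]\le C\lambda_k^2$. Since $s-3>\frac d2$,
\begin{equation}\label{eq:modes}
 \sup_{N\ge1}\Ee\Big[\sum_{|k|\ge n}\lambda_k^{2(2-s)}\sup_{t\le T}|\gamma_t^N(e_k)|^2\Big]
 \le C\sum_{|k|\ge n}\lambda_k^{2(3-s)}\xrightarrow[n\to\infty]{}0 .
\end{equation}
The case $n=0$ shows that $\gamma^N\in C([0,T];H^{2-s})$ and $\Ee[\|\gamma^N\|_{T,2-s}^2]\le C$.

\paragraph{The equation and the moment bound.} It\^o's formula gives
\[
 \tmu_t^N(\phi)=\tmu_0^N(\phi)+N^{-\frac12}M_t^N(\phi)+\int_0^t\tmu_r^N(\cA_{\tmu_r^N}\phi)\dd r
 +\sum_{0<r\le t}\tmu_{r-}^N\big(\phi(\cdot+\Delta\ell_r)-\phi\big).
\]
Taking expectations in It\^o's formula for the nonlinear particle gives the same identity for $\mu$, without the martingale. Subtracting, we find that $\teta^N$ solves \eqref{eq:linear} with input $y_t^N\coloneqq\gamma_t^N+\int_0^t\rho_r^N\dd r$. Omitting the time variable, and writing $b_j\coloneqq\partial_{m_j}B(\cdot,m(\mu))$, the remainder is
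\begin{align*}
 \rho^N(\phi)&\coloneqq\sqrt N\,\tmu^N\Big(\big[B(\cdot,m(\tmu^N))-B(\cdot,m(\mu))\big]\cdot\nabla\phi\Big)
 -\sum_{j=1}^q\teta^N(g_j)\,\mu(b_j\cdot\nabla\phi)\\
 &=\sum_{j=1}^q\teta^N(g_j)\,(\tmu^N-\mu)(b_j\cdot\nabla\phi)
 +O\big(|m(\teta^N)|\,|m(\tmu^N-\mu)|\,\|\nabla\phi\|_\infty\big).
\end{align*}
The second line is Taylor's formula in the moment variable. Since $H^{s-3}$ is an algebra, $\|b_j\cdot\nabla\phi\|_{s-3}\le C\|\phi\|_{s-2}$. Together with \eqref{eq:embedding}, this gives
\begin{equation}\label{eq:remainder}
 \|\rho_r^N\|_{2-s}\le C\|\teta_r^N\|_{-s}\,\|\tmu_r^N-\mu_r\|_{3-s}\le C\|\teta_r^N\|_{-s}.
\end{equation}
Hence $y^N\in\cY_0$ and $\teta^N=Sy^N$. By \eqref{eq:S},
\[
 \|\teta^N\|_{t,-s}\le C(1+v(\ell))\Big(\|\gamma^N\|_{T,2-s}+\int_0^t\|\teta^N\|_{r,-s}\dd r\Big).
\]
Gronwall's inequality gives $\|\teta^N\|_{T,-s}\le Ce^{Cv(\ell)}\|\gamma^N\|_{T,2-s}$, which proves \eqref{eq:moment}.

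The Fourier coefficients of $\tmu^N-\mu$ are bounded by $2$. Thus, for every $n\ge1$,
\[
 \|\tmu^N-\mu\|_{T,3-s}^2\le\frac{n^6}N\|\teta^N\|_{T,-s}^2+4\sum_{\lambda_k>n}\lambda_k^{2(3-s)}.
\]
The left side therefore tends to zero in probability. By \eqref{eq:moment} and the first inequality in \eqref{eq:remainder},
\begin{equation}\label{eq:negligible}
 \|y^N-\gamma^N\|_{T,2-s}\xrightarrow[N\to\infty]{\Pp}0 .
\end{equation}

\paragraph{Convergence of the noise.} The Burkholder--Davis--Gundy inequality gives
\[
 \Ee\big[|\gamma_t^N(e_k)-\gamma_r^N(e_k)|^4\big]\le C\lambda_k^4|t-r|^2 .
\]
By Kolmogorov's criterion, every finite Fourier projection of $\gamma^N$ is tight. These projections approximate $\gamma^N$ uniformly in $N$ by \eqref{eq:modes}. So $(\gamma^N)$ is tight in $C([0,T];H^{2-s})$.

To identify the limit, take $\psi\in C^\infty(\Td)$, times $0=t_0<\cdots<t_n=T$, and a function $r\mapsto\phi_r\in C^\infty(\Td)$ that is constant on each $(t_{j-1},t_j]$. The variable $I^N\coloneqq\sum_j(M_{t_j}^N-M_{t_{j-1}}^N)(\phi_{t_j})$ is the terminal value of a continuous martingale with terminal bracket
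\[
 Q^N\coloneqq\int_0^T\tmu_r^N(\nabla\phi_r^\top a\nabla\phi_r)\dd r
 \xrightarrow[N\to\infty]{\Pp}
 Q\coloneqq\int_0^T\mu_r(\nabla\phi_r^\top a\nabla\phi_r)\dd r .
\]
The convergence follows from \eqref{eq:moment}. The number $Q$ is deterministic, and $Q^N$ is bounded by a constant. The associated complex exponential martingale is thus bounded, and has conditional mean one given the initial points. With the scalar central limit theorem, we obtain
\[
 \Ee\Big[e^{\ii\gamma_0^N(\psi)+\ii I^N+\frac12Q^N}\Big]=\Ee\Big[e^{\ii\gamma_0^N(\psi)}\Big]
 \xrightarrow[N\to\infty]{}e^{-\frac12(\mu_0(\psi^2)-\mu_0(\psi)^2)} .
\]
By bounded convergence, we may replace $Q^N$ by $Q$. This determines the joint characteristic function of the initial value and the increments of any limit point. Hence $\gamma^N$ converges in law to a centered Gaussian process $y$ with the stated independence and covariances.

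\paragraph{Convergence of the field.} By \eqref{eq:negligible}, $y^N$ also converges in law to $y$. The space $\cY$ is closed and contains every $y^N$, so $y\in\cY$ almost surely by the portmanteau theorem. The map $S$ is continuous on $\cY$ for the uniform norm, hence for $J_1$. The continuous mapping theorem gives the convergence of $(y^N,Sy^N)$ to $(y,Sy)$.
\end{proof}

\subsection{Conditioning on the master}
\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Proposition~\ref{prop:contraction} gives existence and uniqueness. The signal $L$ is $\cG_T^0$-measurable, independent of the private inputs, and almost surely the absolutely convergent sum of its jumps. Conditionally on $\cG_T^0$, Proposition~\ref{prop:sampling} therefore applies with $\ell=L$ to $\teta^N=\sqrt N(\tmu^N-\mu)$.

\paragraph{Part (iv).} Bound $v(L)$ by the sum of $1\wedge|z|$ over all master atoms in $[0,T]$. The exponential formula for Poisson measures gives
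\[
 \Ee\big[e^{Cv(L)}\big]\le\exp\Big(T\bar f\int\big(e^{C(1\wedge|z|)}-1\big)\nu_\alpha(\dd z)\Big)
 \le\exp\big(T\bar fe^C\kappa(1)\big).
\]
By \eqref{eq:moment}, $\Ee[|\tmu_t^N(f)-\mu_t(f)|]\le CN^{-\frac12}$. Inserting this in \eqref{eq:reduction} proves \eqref{eq:tail}.

\paragraph{Part (ii).} The input $y^N$ can be read off from \eqref{eq:linear}, so it is a measurable function of $L$ and the private inputs. For almost every master, the conditional law of $(y^N,\teta^N)$ converges to the law of $(y,Sy)$. This limit is therefore a measurable kernel. Adjoin to the probability space a pair $(y,\eta)$ with this conditional law, and put $M\coloneqq y-y_0$.

By Corollary~\ref{cor:map}, $\eta_0=y_0$ and $\eta$ satisfies \eqref{eq:limit}. Absolute convergence of the jump term was noted after \eqref{eq:linear}. Proposition~\ref{prop:sampling} gives the conditional law of $(\eta_0,M)$. By \eqref{eq:S}, $\eta_t$ is a bounded linear function of $y|_{[0,t]}$. In particular, $M$ is a martingale in the filtration generated by $\cG_T^0$ and $(\eta,M)$. Moreover, every finite linear combination of the variables $\eta_t(\phi)$ is a continuous linear functional of $y$. Thus $\eta$ is conditionally centered Gaussian.

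\paragraph{Part (iii).} Fix the master. Let $\xi\in D([0,T];H^{-s})$ be a solution whose input $y'$ has the law of $y$. Then $y'\in\cY$ almost surely, and $\xi=Sy'$ by Corollary~\ref{cor:map}. So $\xi$ has the law of $Sy$.

\paragraph{Part (i).} For $\varepsilon>0$, take $x=\varepsilon N^{-\frac12}$ in \eqref{eq:tail}. Since $\kappa(x)\to0$ as $x\downarrow0$,
\[
 \Pp\big(\sqrt ND_N>\varepsilon\big)\le C\varepsilon^{-1}\kappa\big(\varepsilon N^{-\frac12}\big)\xrightarrow[N\to\infty]{}0 .
\]
By \eqref{eq:embedding}, $\|\eta^N-\teta^N\|_{T,-s}\le C\sqrt ND_N$ tends to zero in probability. All choices of $d_{\mathrm{BL}}$ metrize weak convergence, so by the subsequence criterion they define the same convergence in probability. Use the Skorokhod metric truncated at one, which is dominated by $1\wedge\|\cdot\|_{T,-s}$. With $\widetilde K_N\coloneqq\Law(\teta^N\mid\cG_T^0)$,
\[
 d_{\mathrm{BL}}(K_N,K)\le\Ee\big[1\wedge\|\eta^N-\teta^N\|_{T,-s}\,\big|\,\cG_T^0\big]+d_{\mathrm{BL}}(\widetilde K_N,K).
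\]
The first term tends to zero in $L^1$ and the second almost surely. Finally, let $Z$ be bounded and $\cG_T^0$-measurable, and let $F$ be bounded and continuous. Bounded convergence gives
\[
 \Ee[ZF(\eta^N)]=\Ee[ZK_N(F)]\xrightarrow[N\to\infty]{}\Ee[ZK(F)]=\Ee[ZF(\eta)],
\]
which is the stable convergence.
\end{proof}

\end{document}
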